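\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\half}{\tfrac12}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\title{Failure of the locality hypothesis for more than two electrons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note proves that, for every $N\ge3$, the Kohn-Sham exchange-correlation energy can fail to have a density derivative at a nondegenerate ground state of $N$ electrons with Coulomb repulsion in a smooth external potential. The kinetic energy, defined by constrained search over Slater determinants, has unequal one-sided derivatives along a smooth, compactly supported variation that conserves particle number. This cannot happen for $N\le2$. It follows that, for an open set of external potentials, no local potential has a ground-state determinant with the interacting density.
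\end{abstract}
\maketitle

\section{Introduction}

Kohn-Sham theory \cite{HK,KS} replaces $N$ interacting electrons by one Slater determinant with the same density. The orbitals are assumed to move in a multiplicative potential, obtained by differentiating an energy functional with respect to that density. Nesbet \cite{Nes} called this the locality hypothesis and argued that it fails for more than two electrons. He varied the norms of the orbitals and found a derivative of the kinetic energy that depends on the orbital index. The argument has been disputed \cite{Gal,HM,LS}, in particular because the orbital expression is not a density functional once the norms are released \cite{LS}. Su and Liu \cite{SL} have now shown, for spinless fermions on closed manifolds, that the kinetic energy functional $T_s$ is analytic near noninteracting densities with a Fermi gap. The theory, however, needs the derivative at the density of an \emph{interacting} ground state.

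Several negative results are known. The Lieb functional is not differentiable in the $L^1\cap L^3$ setting, where very irregular variations are allowed \cite{Lam}. Levy and Lieb \cite{Levy82,Lieb} showed that mixtures of degenerate ground states can have densities that belong to no pure ground state, and Penz and van Leeuwen gave explicit examples on graphs \cite{PvL}. Such densities are not constructed as densities of nondegenerate interacting states. Schipper, Gritsenko and Baerends \cite{SGB} found numerical evidence that correlated molecules can require a Kohn-Sham ensemble.

The closest rigorous result is a recent three-electron molecule whose density has no Kohn-Sham potential in $L^{3/2}+L^\infty$, even for ensembles \cite{OAI}. That work also excludes a first variation of the Hartree-exchange-correlation energy given by a potential in this class. The obstruction comes from the asymptotic tail of the density and depends on the class. Su and Liu \cite{SL} report work of Haycraft that represents the same density by a local potential outside it.

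The present note shows that the derivative itself can fail to exist, whatever class of potentials is admitted. The failure occurs in a bounded region where the density is smooth and positive. The threshold is the one Nesbet proposed, although the mechanism is different.

Atomic units are used, and densities are summed over spin. Let
\begin{equation}
H_v=\sum_{k=1}^N\Big(-\half\Delta_k+v(x_k)\Big)+\sum_{k<l}\frac1{|x_k-x_l|}
\end{equation}
act on antisymmetric spin-$\half$ wave functions on $\R^3$. Call $v$ \emph{regular} if it is real and smooth, has bounded derivatives of all orders, and tends to zero at infinity. Call the ground state \emph{nondegenerate} if the lowest level is isolated and consists of one singlet ($N$ even) or one doublet ($N$ odd). All states in that level then have the same density.

Let $F(\rho)$ be the minimum of kinetic plus repulsion energy over wave functions with density $\rho$, and $T_s(\rho)$ the minimum of kinetic energy over determinants with that density \cite{Levy79,Lieb}. Put $E_{xc}=F-T_s-E_h$, where $E_h$ is the Hartree energy. A variation is \emph{admissible} if
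\begin{equation}\label{adm}
\delta\rho=-\nabla\cdot(\rho X),
\end{equation}
where $X$ is a smooth vector field with compact support in an open set on which $\rho$ is smooth and positive. Then $\delta\rho\in C_c^\infty$ and $\int\delta\rho=0$. Write $D_\pm$ for the right and left derivatives at $t=0$ along $\rho+t\,\delta\rho$.

\begin{theorem}
For $N\le2$, both $T_s$ and $E_{xc}$ are differentiable along every admissible variation of a ground-state density. For every $N\ge3$ there is a regular potential $v$, with a nondegenerate ground state of smooth density $\rho$, such that the following hold.

(a) For some admissible $\delta\rho$,
\[
D_+T_s<D_-T_s,\qquad D_+E_{xc}>D_-E_{xc},\qquad D_\pm F=-\int v\,\delta\rho .
\]

(b) If $\|v'-v\|_\infty$ is sufficiently small, $H_{v'}$ has a nondegenerate ground state, and its density $\rho'$ is not the density of a ground-state determinant of any spin-independent local potential $v_s$ with $v_s\rho'\in L^1$.

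(c) The potential $v$ belongs to a continuous finite-dimensional family $v_a$ with the following property. For every regular $z$ with $\|z\|_\infty$ sufficiently small, (a) and (b) hold at some member of the family $v_a+z$.
\end{theorem}

The proof is written for general complex spin orbitals. Section V extends it to real and to collinear orbitals. The potentials are specially designed and are not sums of point-nucleus attractions.

\section{Variational theory}

Collect the spin orbitals as columns of a matrix $\phi(x)\in\C^{2\times N}$, with $\int\phi^*\phi=I$. With the Frobenius norm, $\rho=|\phi|^2$ and $T(\phi)=\half\int|\nabla\phi|^2$. Where $\rho>0$, write $\phi=\sqrt\rho\,U$, so that $U$ takes values in the unit sphere $\Sigma$ of $\C^{2\times N}\cong\R^{4N}$. Then
\begin{equation}\label{split}
T(\phi)=T_W(\rho)+T_P(\phi),\qquad
T_W=\half\int|\nabla\sqrt\rho|^2,\qquad T_P=\half\int\rho|\nabla U|^2 .
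\end{equation}

The following compactness property will be used repeatedly. Suppose that $T(\phi_n)$ is bounded and $|\phi_n|\to\sqrt\rho$ in $L^2$. By Rellich's theorem and tightness, a subsequence converges in $L^2$, and weakly in $H^1$, to an orbital matrix with density $\rho$. Hence $T_s$ is attained and is lower semicontinuous along such sequences. If also $\limsup T(\phi_n)\le T_s(\rho)$, the limit is a minimizer and the convergence is strong in $H^1$.

Derivatives are computed by transporting orbitals, as in Moser's construction \cite{Moser} and the local-scaling method \cite{KL}. Let $\rho_t=\rho+t\,\delta\rho$, and let $\psi_t$ be the flow of the smooth field $\rho X/\rho_t$. By the continuity equation, $\psi_t$ carries $\rho$ to $\rho_t$. Thus
\[
\phi_t\circ\psi_t=(\det D\psi_t)^{-1/2}\phi
\]
defines a bijection between orbital matrices with densities $\rho$ and $\rho_t$. Since $U_t\circ\psi_t=U$,
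\begin{gather}
T_P(\phi_t)=\half\int\rho\,|\nabla U\,(D\psi_t)^{-1}|^2
=T_P(\phi)+tS_X(\phi)+O(t^2)T_P(\phi),\label{expand}\\
S_X(\phi)=-\sum_{j,k}\int\rho\,\mathrm{Re}\langle\partial_jU,\partial_kU\rangle\,\partial_jX^k .
\end{gather}
The slope $S_X$ is continuous on $H^1$, because
$\rho\,\mathrm{Re}\langle\partial_jU,\partial_kU\rangle=\mathrm{Re}\langle\partial_j\phi,\partial_k\phi\rangle-\partial_j|\phi|\,\partial_k|\phi|$.
The function $T_W(\rho_t)$ is smooth. Denote its derivative at zero by $T_W'$. Then
\begin{equation}\label{danskin}
D_+T_s=T_W'+\min S_X,\qquad D_-T_s=T_W'+\max S_X ,
\end{equation}
where the extrema run over the minimizers for $\rho$. Indeed, transporting any minimizer gives an upper bound on $T_s(\rho_t)$. Conversely, minimizers for $\rho_t$, transported back to $\rho$, form a minimizing sequence as $t\to0$. A subsequence converges strongly to a minimizer, and Eq.~(\ref{expand}) gives the matching lower bound.

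Now let $\rho$ be the density of a ground state of $H_v$ with energy $E$. Transporting this state in all $N$ coordinates bounds $F(\rho_t)$ above by a $C^2$ function of $t$. For the repulsion term, note that $|x-y|/|\psi_t(x)-\psi_t(y)|$ has uniformly bounded $t$-derivatives. The variational principle bounds $F(\rho_t)$ below by $E-\int v\rho_t$. Both bounds are exact at $t=0$, so
\begin{equation}\label{dF}
D_\pm F=-\int v\,\delta\rho ,
\end{equation}
as expected from Refs.~\cite{EE,LS}. For $N\le2$ a constant $U$ satisfies the orthonormality condition, so $T_s=T_W$. This proves the first assertion of the theorem. For $N\ge3$, part (a) reduces to finding two minimizers with different slopes.

Two approximation lemmas are needed. Call a measure $\mu$ on $\Sigma$ \emph{irreducible} if there is no orthogonal projection $\Pi\ne0,I$ on $\C^N$ such that $U\Pi\in\{0,U\}$ for $\mu$-almost every $U$. Call $\phi$ irreducible if the image of $\rho\,dx$ under $U$ is irreducible. Transport preserves this property. The first lemma is a local form of the rescaling of Tyler and Forster \cite{Tyler,Forster}.

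\begin{lemma}\label{scale}
Let measures $\mu_n$ of mass $N$ on $\Sigma$ converge weakly to an irreducible $\mu$ with $\int U^*U\,d\mu=I$. For large $n$ there are positive matrices $A_n\to I$ such that $\Theta_n(U)=UA_n^{1/2}/|UA_n^{1/2}|$ satisfies $\int\Theta_n^*\Theta_n\,d\mu_n=I$. In particular $\Theta_n$ tends to the identity in $C^1(\Sigma)$.
\end{lemma}
\begin{proof}
Put $L_n(A)=\int\log\tr(UAU^*)\,d\mu_n-\log\det A$, and define $L$ in the same way from $\mu$. For Hermitian $B$, the first derivative of $L(e^{tB})$ at zero vanishes. The second derivative is the $\mu$-integral of the variance of $B$ in the state $U^*U$. If this vanishes, $UB$ is a multiple of $U$ almost everywhere, and irreducibility makes $B$ scalar.

So $I$ is a strict local minimum of $L$ on $\det A=1$. Since $L_n\to L$ locally uniformly, $L_n$ has local minima $A_n\to I$ on that surface. By scale invariance these are unconstrained critical points. Thus $\int U^*U/\tr(UA_nU^*)\,d\mu_n=A_n^{-1}$, which is the assertion.
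\end{proof}

\begin{lemma}\label{usc}
Let $\phi$ be irreducible with density $\rho$. If $\int\rho_n=N$ and $\sqrt{\rho_n}\to\sqrt\rho$ in $H^1$, then $\limsup T_s(\rho_n)\le T(\phi)$.
\end{lemma}
\begin{proof}
The averaging device is that of Hardt and Lin \cite{HL}. Put $r=\sqrt\rho$ and $r_n=\sqrt{\rho_n}$. It suffices to treat a subsequence along which $r_n$ and $\nabla r_n$ converge almost everywhere. For $y$ in the unit ball of $\C^{2\times N}$, let
\[
Z=\phi+|r_n-r|\,y,\qquad \phi_n^y=r_nZ/|Z| ,
\]
with $\phi_n^y=0$ where $r_n=0$.

The mean of $r_n^2/|Z|^2$ over $y$ is bounded by a constant. Where $|r_n-r|\le r/2$, this follows from $r_n\le3|Z|$. Elsewhere $r_n\le3|r_n-r|$, and the mean of $|y-y_0|^{-2}$ is bounded uniformly in $y_0$ because the dimension is at least three. Replace $|Z|$ by $(|Z|^2+\sigma^2)^{1/2}$ and let $\sigma\to0$. This shows that, for almost every $y$, $\phi_n^y$ lies in $H^1$ and has modulus $r_n$, and that
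\[
\operatorname*{mean}_y|\nabla\phi_n^y|^2\le C\big(|\nabla r_n|^2+|\nabla\phi|^2+|\nabla(r_n-r)|^2\big).
\]
The right side converges in $L^1$, and tends to zero almost everywhere on $\{r=0\}$. At almost every point with $r>0$, $\phi_n^y$ and its gradient converge to $\phi$ and its gradient, uniformly in $y$. By dominated convergence there are $y_n$ with $\phi_n^{y_n}\to\phi$ in $H^1$.

The associated measures on $\Sigma$ converge weakly. Lemma \ref{scale} then restores orthonormality. It leaves the density unchanged and multiplies $T_P$ by at most $1+o(1)$.
\end{proof}

\section{A network model}

Fix $N\ge3$. Take a graph with $M=4N+2$ \emph{leaves} and $N-2$ \emph{hubs} $h_1,\dots,h_{N-2}$, hence $5N$ sites in all. There are three kinds of edges, with weights $t_e$:
\begin{itemize}
\item every \emph{pair} of leaves is joined, with $t_e=a_e$;
\item a \emph{spoke} joins $h_1$ to each leaf, with $t_e=1$;
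\item \emph{chain} edges join $h_k$ to $h_{k+1}$, with $t_e=\kappa$.
\end{itemize}
The vector $a=(a_e)$ ranges over the box $\mathcal A$ defined by $\kappa\le a_e\le\kappa(1+\pi^2)$. The small constant $\kappa>0$ is fixed below.

Consider the independent-electron problem first. Given masses $0<m_i<2$ with sum $N$, a \emph{configuration} is a family $U_i\in\Sigma$ with $\sum_im_iU_i^*U_i=I$. Given conductances $c_e>0$, its energy is
\begin{equation}\label{net}
\mathcal E=\sum_ec_ed_e^2 ,
\end{equation}
where $d_e\in[0,\pi]$ is the spherical distance between $U_i$ and $U_j$ for $e=ij$. The blocks $P_{ij}=\sqrt{m_im_j}\,U_iU_j^*$ form a projection $P$ of rank $N$, which determines the configuration up to a common unitary factor. Call the configuration \emph{connected} if the nonzero blocks $P_{ij}$ connect all the sites. In that case $\sum_i m_i\delta_{U_i}$ is irreducible, since a reducing $\Pi$ would split the sites into two groups with no nonzero block between them.

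\begin{lemma}\label{conn}
Connected configurations are dense among configurations with given masses. If masses and conductances converge, with limiting masses in $(0,2)$, every limit of minimizers of $\mathcal E$ is a minimizer.
\end{lemma}
\begin{proof}
Let $J,J'$ be different components of $P$. The restriction $P_J$ is neither zero nor the identity, because $0<m_i<2$. Choose unit vectors $f$ in its range and $\tilde f$ in its kernel. Choose $g,\tilde g$ in the same way for $J'$. Replace the occupied vectors $f,g$ by
\[
f\cos\theta+\tilde g\sin\theta,\qquad g\cos\theta+\tilde f\sin\theta .
\]
For small $\theta\ne0$ this creates a nonzero block between $J$ and $J'$, and preserves the total mass of each.

The individual masses can be restored by unitary conjugations close to the identity, acting within $J$ and within $J'$. To see this, suppose that a real vector $(b_i)_{i\in J}$ annihilates all first-order mass changes under conjugation of $P_J$. Then $[b,P_J]=0$, so $b$ is constant. The mass changes therefore span all vectors of sum zero, and the implicit function theorem applies. The conjugations keep the new block nonzero. The number of components has decreased, and repetition proves density.

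By Lemma \ref{scale}, a connected configuration is a limit of configurations for any sequence of masses converging to its own. By density this holds for every configuration, which gives the second assertion.
\end{proof}

Define reference masses $m^0$ equal to $1$ on hubs and $2/M$ on leaves. Define reference conductances
\begin{equation}\label{c0}
c_e^0(a)=\frac{2a_e}M\ \ \text{(pairs)},\qquad
c_e^0=c_*=\frac2\pi\sqrt{\frac2M}\ \ \text{(spokes)},\qquad
c_e^0=\frac{2\kappa}\pi\ \ \text{(chain)} .
\end{equation}
Fix $\kappa$ so small that, throughout $\mathcal A$, the pair and chain conductances sum to less than $3Mc_*/16$.

The next lemma contains the obstruction. Its fixed-point step is modelled on Minty's treatment of monotone maps \cite{Minty}.

\begin{lemma}\label{brouwer}
There is $\eta>0$ for which no continuous map $a\mapsto(p_e(a))$ on $\mathcal A$ has the following property: for each $a$ there is a minimizer of $\mathcal E$, for some masses and conductances within $\eta$ of $m^0$ and $c^0(a)$, with $|p_e(a)-d_e^2|\le\eta$ for every pair $e$.
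\end{lemma}
\begin{proof}
Suppose that such maps exist for a sequence $\eta\to0$. Truncate their components to $[0,\pi^2]$. By Brouwer's theorem, each map has a point with $a_e=\kappa(1+p_e(a))$ for all pairs. Passing to a subsequence and using Lemma \ref{conn} gives a minimizer for $m^0,c^0(a)$ such that
\[
a_e=\kappa(1+p_e),\qquad p_e=d_e^2 .
\]
A permutation $\sigma$ of the leaves produces another configuration, with the same spoke and chain energy. Minimality gives $\sum_ep_ep_{\sigma e}\ge\sum_ep_e^2$, that is, $\sum_e(p_e-p_{\sigma e})^2\le0$. All distances between leaves are therefore equal.

At most $4N+1$ points of $\R^{4N}$ can be at equal nonzero mutual distances. Hence all leaves carry the same matrix $U_*$, and
\[
2U_*^*U_*+U_{h_1}^*U_{h_1}\le I .
\]
The matrix $2U_*^*U_*$ has rank at most two and trace two, so it is a projection. It follows that $U_{h_1}U_*^*=0$. Every spoke has $d_e=\pi/2$, and $\mathcal E\ge Mc_*\pi^2/4$.

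There is a configuration of lower energy. Let $e_i$ be the site vectors, and number the leaves $l=1,\dots,M$. Occupy
\[
2^{-1/2}\Big(e_{h_1}+M^{-1/2}\sum_le_l\Big)
\]
with both spins. Put one electron in $M^{-1/2}\sum_l(-1)^le_l$ and one on each remaining hub. Since $M$ is even, these orbitals are orthonormal. The masses are $m^0$, and each spoke has $\cos d_e=2^{-1/2}$. By the choice of $\kappa$, the energy is less than $Mc_*\pi^2(1/16+3/16)$. This is a contradiction.
\end{proof}

It remains to find interacting ground states that produce these masses and conductances. Let $K_a$ be the $N$-electron lattice operator obtained from the one-electron form $\half\sum_et_e|f_i-f_j|^2$. Let $Q=\sum_h(n_h-1)^2$, where $n_h$ counts the electrons on hub $h$. For a lattice state, let $\gamma$ be the real part of its spin-summed one-electron density matrix. Let $\gamma^0$ have entries $1$ on the hub diagonal, $2/M$ between any two leaves (equal or not), and zero elsewhere.

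\begin{lemma}\label{hubbard}
For sufficiently large $\Gamma$ and all $a\in\mathcal A$, the operator $K_a+\Gamma Q$ has a nondegenerate ground state. Its matrix $\gamma$ tends to $\gamma^0$ as $\Gamma\to\infty$, uniformly in $a$.
\end{lemma}
\begin{proof}
On $\ker Q$ each hub holds one electron. Up to a constant, the compression of $K_a$ to this space describes two free electrons with half the weighted Laplacian of the complete graph of leaves. Its ground space $\mathcal G$ consists of the doubly occupied constant leaf orbital together with arbitrary hub spins. The gap above $\mathcal G$ is uniform in $a$, and every state in $\mathcal G$ has $\gamma=\gamma^0$.

With error $O(\Gamma^{-2})$, this level is split by the compression of $-\Gamma^{-1}K_aQ^{-1}K_a$ to $\mathcal G$, the inverse being taken on $(\ker Q)^\perp$. Hops along spokes and along different chain edges produce different hub occupations, so they give no cross terms. The spokes give a rotation-invariant operator on the spin of $h_1$, which is a scalar. Each chain edge gives the superexchange term \cite{And}, equal to $-\kappa^2/(2\Gamma)$ times the singlet projection of its two spins.

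The splitting is thus that of an open antiferromagnetic spin-$\half$ chain with $N-2$ sites. By the Lieb-Mattis theorem \cite{LM}, the ground level of such a chain is one singlet if its length is even and one doublet if it is odd. The resulting gap of order $\Gamma^{-1}$ dominates the error.
\end{proof}

For an edge $e=ij$ and $0\le\zeta\le1$, define
\begin{gather}
R_e(\zeta)=(1-\zeta)^2\gamma_{ii}+2\zeta(1-\zeta)\gamma_{ij}+\zeta^2\gamma_{jj},\nonumber\\
I_e=\int_0^1\frac{d\zeta}{R_e(\zeta)},\qquad c_e=\frac{t_e}{I_e},\qquad m_i=\gamma_{ii}.\label{cm}
\end{gather}
The functions $R_e$ are positive when $\gamma$ is near $\gamma^0$. At $\gamma^0$, one has $R_e=2/M$ for pairs and $I_e=\pi/(2\sqrt{m_im_j})$ for the other edges. Equation (\ref{cm}) then gives exactly $m^0$ and $c^0(a)$.

\section{The failure of locality}

The network is now realized in $\R^3$ by wells joined through weak channels. Realizing a graph operator in this way follows an idea of Colin de Verdi\`ere \cite{CdV}.

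Place the sites at points $x_i$ in general position, so that the straight edges meet only at common endpoints. Let $n_{ij}$ be the unit vector from $x_i$ toward a neighbor $x_j$. Surround $x_i$ by the convex well
\[
\Omega_i=x_i+\varrho_i\{y:\ |y|<2,\ y\cdot n_{ij}<1\ \text{for all neighbors }j\},
\]
with $\varrho_i$ small. Each incident edge leaves the well perpendicularly through a flat face. Let $b_i$ be a smooth log-concave function of integral one, positive exactly on $\Omega_i$, whose shape scales with $\varrho_i$. One may use a multiple of $\exp(-\sum1/q)$, with $q$ running over the concave functions that define the well.

Along $e=ij$ use coordinates $(s,x_\perp)$, with the two faces at $s=0$ and $s=\ell_e$. Take a thin circular cylinder about the edge that extends slightly into both wells. Its \emph{free part} is $0<s<\ell_e$. Choose the cylinders so that the closed free parts are disjoint and touch the closed wells only at their own ends. The remaining portions of the closed cylinders are to lie inside the open wells. Let $\tau_e=\alpha_e(s)\beta_e(x_\perp)$ be a smooth log-concave function, positive exactly on the open cylinder. Require that $\alpha_e$ be nonconstant on $(0,\ell_e)$, and normalize by
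\[
\int\beta_e\,dx_\perp=1,\qquad \zeta_e(\ell_e)=1,\qquad\text{where }\ \zeta_e(s)=\int_0^s\frac{ds'}{\alpha_e(s')} .
\]

The leaf wells and the pair cylinders are fixed first. For each pair $e$, also fix a field $X_e=\xi_e(s)\nu_e(x_\perp)\,\partial_s$ with compact support in the free part. Choose $\nu_e\ge0$, not identically zero, and $\int\xi_e'/\alpha_e\,ds\ne0$. This is possible because $\alpha_e$ is not constant.

Put $D_{ij}=\iint b_i(x)b_j(y)|x-y|^{-1}dx\,dy$. Since $D_{hh}$ is proportional to $1/\varrho_h$, for given $\Gamma$ and small $\lambda>0$ the hub sizes can be chosen so that $\lambda D_{hh}=2\Gamma$. The spoke and chain cylinders are chosen afterward. All other $D_{ij}$ remain bounded as $\lambda\to0$. For electrons at sites $i_1,\dots,i_N$, the lattice Hamiltonian
\begin{equation}\label{lat}
\mathcal K_a=K_a-\Gamma\sum_hn_h+\lambda\sum_{k<l}D_{i_ki_l}
\end{equation}
therefore equals $K_a+\Gamma Q-\Gamma(N-2)+O(\lambda)$.

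Fix $\Gamma$ large and then $\lambda$ small. By Lemma \ref{hubbard}, this ensures three things for all $a\in\mathcal A$. First, $\mathcal K_a$ has a nondegenerate ground state. Second, its masses $m(a)$ and conductances $c(a)$ from Eq.~(\ref{cm}) lie within $\eta/2$ of the reference values, with $0<m_i<2$ and $R_e>0$. Third, for every pair the continuous function
\begin{equation}\label{theta}
\theta_e(a)=-\frac{t_e}{I_e^2}\int\beta_e\nu_e\,dx_\perp\int_0^{\ell_e}\frac{\xi_e'(s)\,ds}{\alpha_e(s)R_e(\zeta_e(s))}
\end{equation}
is nonzero, because $R_e$ is close to a constant. The geometry is now fixed.

For $0<\eps\le1$ define
\begin{equation}
w=\omega^2=\sum_ib_i+\eps\sum_et_e\tau_e+\eps^2w_\infty,\qquad
w_\infty=e^{-2\sqrt{1+|x|^2}},\qquad v_\eps=\frac{\Delta\omega}{2\omega}.
\end{equation}
Then $v_\eps-\half$ is regular and depends continuously on $a$ in the supremum norm. The quadratic form of $-\half\Delta+v_\eps$ at $\omega Y$ is $\half\int w|\nabla Y|^2$. Take $u\in C_c^\infty$ equal to $-\Gamma$ on the hub wells and zero on the leaf wells. For regular $z$ with $\|z\|_\infty\le\eps^2$, set
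\begin{equation}\label{Heps}
H=\sum_k\Big(-\half\Delta_k+(v_\eps+\eps u+z)(x_k)\Big)+\eps\lambda\sum_{k<l}\frac1{|x_k-x_l|}.
\end{equation}
After subtracting a constant, the dilation $x\mapsto\eps\lambda x$ turns $H$ into $(\eps\lambda)^2H_v$ with $v$ regular. All assertions of the theorem are invariant under this change, so it suffices to study $H$.

In the next three lemmas, limits are taken along arbitrary sequences $\eps\to0$, with $a\to a_*$ and with $z$ as above. The sequence index is suppressed.

Choose bounded Lipschitz functions $\chi_i$ on $\R^3$ such that $\chi f=\sum_i\chi_if_i$ equals $f_i$ on $\Omega_i$ and equals $(1-\zeta_e)f_i+\zeta_ef_j$ on the free part of $e=ij$. Write $H^1(\tau_e)$ for the Sobolev space with weight $\tau_e$. Every integrable log-concave weight $q$ satisfies a Poincar\'e inequality \cite{Bob},
\[
\int q\,\|Y-Y_q\|^2\le C\int q\,\|\nabla Y\|^2 ,
\]
where $Y_q$ is the weighted mean. By expansion in a basis, this holds for $Y$ with values in a Hilbert space.

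\begin{lemma}\label{thin}
Suppose that $\int w\|Y\|^2+\eps^{-1}\int w\|\nabla Y\|^2$ is bounded, and put $f_i=\int b_iY$. Then $Y$ is bounded in each $H^1(\tau_e)$, and $\omega Y-\sum_i\sqrt{b_i}f_i\to0$ in $L^2$. Moreover,
\begin{equation}\label{pyth}
\eps^{-1}\int w\|\nabla Y\|^2=\sum_{e=ij}t_e\|f_i-f_j\|^2+\eps^{-1}\int w\|\nabla(Y-\chi f)\|^2+o(1).
\end{equation}
\end{lemma}
\begin{proof}
The Poincar\'e inequality gives $\int b_i\|Y-f_i\|^2=O(\eps)$. Each weight $q=\tau_e$ or $w_\infty$ is bounded below on some ball on which a $b_i$ is also bounded below. Hence
\begin{equation}\label{anch}
\int q\|Y\|^2\le C\int q\|\nabla Y\|^2+C\int b_i\|Y\|^2 .
\end{equation}
It follows that $\int\tau_e\|Y\|^2$ and $\eps\int w_\infty\|Y\|^2$ are bounded. Thus $\int(w-\sum b_i)\|Y\|^2=O(\eps)$, which proves the first two assertions.

Let $\bar Y(s)=\int\beta_eY\,dx_\perp$. For fixed small $\sigma>0$, the weight $b_i$ is bounded below on the slice $-2\sigma<s<-\sigma$ of the cylinder. So $\bar Y-f_i\to0$ at suitably chosen points of this interval. The $H^1(\tau_e)$ bound shows that $\bar Y(0)$ differs from these values by $O(\sqrt\sigma)$. Therefore $\bar Y(0)-f_i\to0$, and likewise $\bar Y(\ell_e)-f_j\to0$. Since $\alpha_e\zeta_e'=1$,
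\[
\int\tau_e\langle\nabla Y,\nabla\chi f\rangle=\langle\bar Y(\ell_e)-\bar Y(0),f_j-f_i\rangle=\|f_i-f_j\|^2+o(1).
\]
Also $\int\tau_e\|\nabla\chi f\|^2=\|f_i-f_j\|^2$. The weights $b_i$ contribute nothing to either expression, and the background weight contributes $O(\sqrt\eps)$. Expanding the square gives Eq.~(\ref{pyth}).
\end{proof}

\begin{lemma}\label{ground}
For small $\eps$, $H$ has a nondegenerate ground state with smooth density $\rho=wr^2$, $r\ge0$. With $m$ and $R_e$ evaluated at $a_*$,
\[
\rho\to\sum_im_ib_i\ \text{ in }L^1,\qquad \eps\int w_\infty r^2\to0,\qquad r\to r_*\ \text{ in }H^1(\tau_e).
\]
Here $r_*^2=m_i$ on $\Omega_i$ and $r_*^2=R_e(\zeta_e)$ on the free part of $e$. The last convergence is also uniform on compact subsets of the free part, and $\eps^{-1}\int w|\nabla r|^2$ is bounded.
\end{lemma}
\begin{proof}
Identify a lattice state with a wave function by replacing $e_i$ by $\sqrt{b_i}$. Replacing $e_i$ by $\omega\chi_i$ instead gives a space of trial states. On that space the norm and the form of $H/\eps$ converge to the lattice norm and the form of $\mathcal K_{a_*}$. For the repulsion this follows by dominated convergence, since $w\le Cw_\infty$.

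Conversely, let $\Psi$ be normalized with energy at most $C\eps$. Apply Lemma \ref{thin} to $Y(x)=\sqrt N\,\Psi(x,\cdot)/\omega(x)$, regarded as a function with values in the Hilbert space of all spins and the remaining coordinates. By antisymmetry, its $L^2$ conclusion holds in every electron coordinate. A subsequence of $\Psi$ therefore converges strongly to a normalized lattice state. The $f_i$ converge too, and $\mathrm{Re}\langle f_i,f_j\rangle$ tends to the matrix $\gamma_{ij}$ of that state. Use Eq.~(\ref{pyth}) for the one-electron term and Fatou's lemma for the repulsion. They show that $\liminf\langle H\rangle/\eps$ is at least the lattice energy of the limit.

These two bounds imply that the first three min-max values of $H/\eps$ converge to those of $\mathcal K_{a_*}$. The gap above the lattice ground level then gives one isolated eigenvalue for even $N$, and two for odd $N$. In the latter case the two coincide, since all spin multiplets have even dimension. The ground state is thus nondegenerate, and its subsequential limits are lattice ground states.

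For the ground state the two energy bounds agree, so the last integral term in Eq.~(\ref{pyth}) tends to zero. Applying Eq.~(\ref{anch}) to $Y-\chi f$ gives $Y-\chi f\to0$ in $H^1(\tau_e)$ and $\eps\int w_\infty\|Y\|^2\to0$. Since $r=\|Y\|$, this proves the integral assertions.

For uniform convergence, let $\vartheta$ be a smooth cutoff supported in a free part. Near its support, $w/\eps$ is bounded below and has bounded derivatives. So $v_\eps$ is bounded there, and $\eps^{-1/2}\Psi$ is bounded there in $H^1$ with respect to $x_1$. The function $Z=\eps^{-1/2}\vartheta(x_1)\Psi$ satisfies
\[
(-\half\Delta_1+B)Z=g .
\]
Here $B\ge0$ is the Hamiltonian of the other electrons, shifted by $O(\eps)$. The right side is bounded in $L^2$, by Hardy's inequality for the terms $|x_1-x_k|^{-1}$. Since $B$ commutes with $\Delta_1$, one has $\|\Delta_1Z\|\le2\|g\|$. Thus $Z$ is bounded in $H^2$, and hence in $C^{1/2}$, as a Hilbert-valued function of $x_1$. This makes $r$ locally equicontinuous, and the convergence is locally uniform.

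Smoothness follows by the translation argument of Ref.~\cite{FHHS}. Simultaneous translation of all electrons leaves the repulsion unchanged, and the external potential has bounded derivatives. Difference quotients in the eigenvalue equation show, by induction, that all powers of the total momentum map $\Psi$ into $H^2$. Hence all derivatives of $\rho$ are in $L^1$, and $\rho$ is smooth.
\end{proof}

\begin{lemma}\label{ks}
Let $\phi$ be any minimizer for $T_s$ at the density of Lemma \ref{ground}. For small $\eps$ it is irreducible. Along a subsequence,
\begin{equation}\label{slope}
\eps^{-1}S_{X_e}(\phi)\to\theta_e(a_*)\,d_e^2\qquad\text{for every pair }e,
\end{equation}
where the $d_e$ belong to a minimizer of $\mathcal E$ for $m(a_*),c(a_*)$.
\end{lemma}
\begin{proof}
Take a connected configuration $(U_i)$. Define $U=U_i$ on $\Omega_i$. On each free part, let $U$ follow a shortest arc with speed $|dU/d\zeta_e|=d_e/(I_eR_e)$. These arcs miss an open subset of $\Sigma$. Stereographic projection therefore gives a Lipschitz extension $U:\R^3\to\Sigma$. By Lemma \ref{ground},
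\[
\eps^{-1}\int\rho|\nabla U|^2\to\sum_et_e\int_0^1R_e\,\frac{d_e^2}{I_e^2R_e^2}\,d\zeta=\mathcal E ,
\]
and the image of $\rho\,dx$ under $U$ tends to $\sum m_i\delta_{U_i}$. Lemma \ref{scale} corrects $\sqrt\rho\,U$ to an orbital matrix with the same density. Since connected configurations are dense, the minimizers satisfy
\begin{equation}\label{upper}
\limsup 2T_P(\phi)/\eps\le\min\mathcal E .
\end{equation}

Now write $\phi=\omega G$. Then $|G|=r$ and $2T_P=\int w(|\nabla G|^2-|\nabla r|^2)$, with a nonnegative integrand. Lemma \ref{thin} applies to $G$. Along a subsequence its well averages converge to $\sqrt{m_i}\,U_i$, where $(U_i)$ is now some configuration. Also $G$ converges weakly in each $H^1(\tau_e)$, and almost everywhere, to a function $r_*U$ with $|U|=1$ and $U=U_i$ inside $\Omega_i$. Since $r$ converges strongly,
\begin{equation}\label{lower}
\liminf 2T_P(\phi)/\eps\ge\sum_et_e\int\tau_er_*^2|\nabla U|^2\ge\sum_et_e\frac{d_e^2}{I_e}=\mathcal E .
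\end{equation}
The second inequality holds because almost every axial line is mapped by $U$ to a path from $U_i$ to $U_j$. On such a line, the Cauchy-Schwarz inequality gives
$d_e^2\le I_e\int\alpha_eR_e|\partial_sU|^2ds$.

By Eq.~(\ref{upper}), the configuration is a minimizer and equality holds throughout Eq.~(\ref{lower}). Consequently $\nabla G$ converges strongly in each $L^2(\tau_e)$. On each free part,
\[
\nabla_\perp U=0,\qquad |\partial_sU|=\frac{d_e}{I_e\alpha_eR_e}.
\]
On the support of $X_e$ one has $w/\eps=t_e\tau_e+\eps w_\infty$. Substitution in $S_{X_e}$ gives Eq.~(\ref{slope}), with the factor (\ref{theta}).

Finally, suppose that $\phi$ is reducible along a sequence. The reducing projections have a subsequential limit $\Pi\ne0,I$, and $U\Pi\in\{0,U\}$ almost everywhere in each cylinder. Since $r_*>0$, the function $|U\Pi|$ is locally in $H^1$. It takes only the values $0$ and $1$, so it is constant on each cylinder. The graph is connected, so either $U_i\Pi=0$ for all $i$ or $U_i\Pi=U_i$ for all $i$. Both cases contradict $\sum m_iU_i^*U_i=I$.
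\end{proof}

\begin{proof}[Proof of the theorem for $N\ge3$]
Lemmas \ref{ground} and \ref{ks} hold along every sequence, and $\mathcal A$ is compact. Hence one $\eps>0$ can be fixed such that, for all $a$ and all permitted $z$:
\begin{itemize}
\item the ground state is nondegenerate, and its density $\rho^a$ is smooth and positive on the supports of the $X_e$;
\item every minimizer $\phi$ for $T_s(\rho^a)$ is irreducible;
\item the numbers $S_{X_e}(\phi)/(\eps\theta_e(a))$ lie within $\eta$ of the $d_e^2$ of a network minimizer whose parameters lie within $\eta$ of $m^0,c^0(a)$.
\end{itemize}

Fix $z$. Suppose that, for every $a$ and every pair $e$, all minimizers have the same slope $S_{X_e}$. Put $p_e(a)=S_{X_e}/(\eps\theta_e(a))$. If $a_n\to a$, the isolated ground states can be chosen to converge in $H^2$, so $\sqrt{\rho^{a_n}}\to\sqrt{\rho^a}$ in $H^1$. By Lemma \ref{usc} and compactness, minimizers for $\rho^{a_n}$ have a subsequence converging strongly to a minimizer for $\rho^a$. Thus $p$ is continuous, contrary to Lemma \ref{brouwer}.

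For some $a$ and $e$ there are therefore two minimizers $\phi,\phi'$ with $S_{X_e}(\phi)<S_{X_e}(\phi')$. Put $\rho=\rho^a$ and $\delta\rho=-\nabla\cdot(\rho X_e)$. Equations (\ref{danskin}) and (\ref{dF}) prove (a), since $E_h$ is quadratic.

For (b), Eq.~(\ref{expand}) gives a small $t>0$ such that
\[
T(\phi_t)+T(\phi'_{-t})<2T_s(\rho).
\]
Let external potentials converge uniformly to the one just found. Their ground states are eventually nondegenerate and can be chosen to converge in $H^2$. Their densities $\rho_n$ then converge uniformly, and $\sqrt{\rho_n}\to\sqrt\rho$ in $H^1$. Because $\rho\pm t\,\delta\rho$ is positive on the support of $\delta\rho$, the square roots of $\rho_n\pm t\,\delta\rho$ also converge in $H^1$. Apply Lemma \ref{usc} to $\phi_t$ and $\phi'_{-t}$, and use lower semicontinuity at $\rho$. For large $n$,
\begin{equation}\label{mid}
T_s(\rho_n+t\,\delta\rho)+T_s(\rho_n-t\,\delta\rho)<2T_s(\rho_n).
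\end{equation}
If $\rho_n$ were the density of a ground-state determinant of $v_s$, the variational principle would give
\[
T_s(\rho_n\pm t\,\delta\rho)\ge T_s(\rho_n)\mp t\int v_s\,\delta\rho .
\]
The integral is finite because $|\delta\rho|\le C\rho_n$. Adding the two inequalities contradicts Eq.~(\ref{mid}). This proves (b). Since $z$ was arbitrary, (c) follows as well.
\end{proof}

\section{Implications for independent-electron models}

Calculations often use real orbitals, or collinear orbitals with fixed numbers $N_\uparrow,N_\downarrow\ge1$. The result for $N\ge3$ holds for the functional $T_s$ defined by either restriction, or by both. Each restriction replaces $\C^{2\times N}$ by a real linear subspace of dimension at least $N\ge3$. This suffices for Lemma \ref{usc} and for the extension in Lemma \ref{ks}. In Lemmas \ref{scale} and \ref{conn}, take the matrices to be real or spin-diagonal as appropriate. The gradient of $L_n$ and the commutator $[b,P_J]$ belong to the same class, so those arguments are unchanged. The trial configuration in Lemma \ref{brouwer} is real and allows any such spin numbers.

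One further choice is needed in the collinear case of Lemma \ref{conn}, where the vectors being mixed must have equal spin. Only masses near $m^0$ are used. Let $J$ be a component containing a leaf. The leaf has mass less than one, so $J$ has an empty orbital of each spin and can receive any electron. If $J$ holds electrons of both spins, any other component can receive one of them. If $J$ holds only one spin, choose a component $J'$ holding an electron of the opposite spin. This component cannot be full in the first spin, since its mass would then be at least $|J'|+1$. The required exchange is therefore always available.

The theorem separates the functionals that the locality hypothesis treats together. The universal functional $F$ has the expected local derivative along admissible variations of any ground-state density. The failure enters when $T_s$ is subtracted from it. Two determinants can minimize the kinetic energy at the same density and respond differently to the same variation, so the first-order change depends on the orbitals. No function or distribution $v_{xc}$ can represent both one-sided derivatives of $E_{xc}$. A stronger norm on the densities cannot help, because the variation is already smooth and compactly supported.

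The obstruction disappears if fractional occupations are allowed. The ensemble kinetic energy is convex and is attained \cite{Lieb}. Transport bounds it above by a smooth function of $t$ that is exact at $t=0$, so it is differentiable along every admissible variation. The present result is thus complementary to Ref.~\cite{OAI}, which treats ensembles and point nuclei for one class of potentials. Whether the same discontinuity of slope occurs for a molecule with point nuclei is not decided here.

For every $N\ge3$, part (b) gives an open set of systems in which an exact independent-electron model cannot keep both a single ground-state determinant and a spin-independent local potential. A model that keeps the determinant must admit more general one-electron operators, such as the nonlocal potentials advocated in Ref.~\cite{Nes}.

\end{document}
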